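\documentclass[10pt,journal,onecolumn]{IEEEtran}
\usepackage{amssymb,amsmath,amsthm,cite}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{result}[theorem]{Result}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\U}{\mathbb U}
\newcommand{\CC}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\E}{\mathbb E}
\newcommand{\D}{\mathcal D}
\newcommand{\eps}{\varepsilon}
\newcommand{\one}{\mathbf 1}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\dist}{\operatorname{dist}}

\begin{document}
\title{The Optimal Rate of OFDM Codes with Low PMEPR}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine, for large $K$, the redundancy needed to keep the peak-to-mean envelope power ratio (PMEPR) of an OFDM code below $K$. For even $q$, the logarithm of the fraction of $q$-PSK words of length $n$ with PMEPR at most $K$ is $-\kappa n\sqrt{\pi K/3}\,e^{-K}$, where $\kappa=1/2$ for $q=2$ and $\kappa=1$ otherwise. The relative and additive errors are exponentially small in $K$, uniformly in $n$ and $q$. The same redundancy suffices to bound the PMEPR of any error-correcting code without reducing its distance. We also show that asymptotically good codes with PMEPR at most $K$ exist precisely when $K>1$. For $K>2$ and $n=2^m$ we construct such codes with polynomial-time encoding and decoding.
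\end{abstract}

\section{Introduction}

Suppose that the $n$ subcarriers of an orthogonal frequency-division multiplexing (OFDM) system carry symbols from the set $\U$ of $q$th roots of unity, where $q$ is even. Up to the carrier and a change of scale, the word $x\in\U^n$ is sent as
\[
S_x(t)=\frac1{\sqrt n}\sum_{i=0}^{n-1}x_i\,e^{2\pi\sqrt{-1}\,it/n}\qquad(0\le t<n).
\]
This signal has mean power $1$, so the \emph{peak-to-mean envelope power ratio} (PMEPR) of $x$ is $\sup_t|S_x(t)|^2$. The PMEPR of a code is the largest PMEPR of its words. Let $N_q(n,K)$ be the number of words with PMEPR at most $K$. The basic questions are how large $N_q(n,K)$ is, and how much error protection such words can provide.

Davis and Jedwab \cite{DJ} obtained codes of length $n=2^m$ with PMEPR at most $2$ from Golay pairs, and Paterson \cite{Pat} extended their method to complementary sets. Schmidt and Finger \cite{SF} removed the restriction to quadratic Boolean functions. Their codes have PMEPR at most $2^{k+1}$ and, for fixed $q$, encode $O(2^km\log m)$ bits. Further families appear in \cite{Sch,SML,WMGX}. For a fixed PMEPR, the rates of all these codes tend to zero.

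Paterson and Tarokh \cite{PT} proved that asymptotically good codes with peak power ratio $O(\log n)$ exist. Spencer \cite{Spe} had shown that exponentially many binary words have PMEPR below a large constant. Using his theorem, Sharif and Hassibi \cite{SH} obtained a constant PMEPR with rate loss at most $\log_q2$, together with a bound of Gilbert--Varshamov type. This method trades a smaller loss for a larger constant (see \cite{Lit} for an account), but to our knowledge the correct order of the loss was not known. At the other extreme, it was recently proved that binary words with PMEPR $1+o(1)$ exist \cite{OAI}.

In this paper we prove that
\begin{equation}\label{eq:intro}
\frac{N_q(n,K)}{q^n}\approx\exp\Big(-\kappa n\sqrt{\pi K/3}\;e^{-K}\Big),\qquad
\kappa=\begin{cases}1/2&q=2\\1&q\ge4,\end{cases}
\end{equation}
in the precise sense of Theorem \ref{thm:main}. For $\kappa=1$ the right-hand side is the approximation of Ochiai and Imai \cite{OI}, which treats the signal as Gaussian and its peaks as independent; see also \cite{WGK}. The known convergence to a Gaussian process \cite{WGK} is local in time, and the estimates in \cite{Hal,LW} locate the typical PMEPR within $O(\ln\ln n)$ of $\ln n$. Neither determines the exponentially small probability in \eqref{eq:intro} for fixed $K$. Our proof counts words by inserting or deleting peaks. These changes are rare in time, so they amount to a very small shift of each symbol, which can be realized by biased rounding.

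Section \ref{sec:not} fixes notation. Section \ref{sec:shift} shows that PSK words respond to such shifts as Gaussian vectors do. The counting theorem is proved in Section \ref{sec:count}, codes are constructed in Section \ref{sec:codes}, and Section \ref{sec:concl} lists what remains open.

\section{Notation and Preliminaries}\label{sec:not}

Let $V=\mathbb R^n$ if $q=2$ and $V=\CC^n$ otherwise. For $x\in\CC^n$ put $\|x\|_*=\sup_t|S_x(t)|$ and $\hat x_j=S_x(j)$ for $j\in\Z_n$. The map $x\mapsto\hat x$ is unitary, and $x$ is real if and only if $\hat x_{-j}=\overline{\hat x_j}$ for all $j$. Distances between times are taken modulo $n$. We put
\[
\D=\Z_n\quad(q\ge4),\qquad\D=\{j:0<j<n/2\}\quad(q=2).
\]
The letters $c,C$ and all implied constants are positive and absolute. We use the parameters
\begin{gather*}
u=\sqrt K,\qquad p=\sqrt{\pi K/3}\,e^{-K},\qquad\rho=1-e^{-K/25},\qquad s=e^{-K/60},\\
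\eps=1/\lceil e^{a_0K}\rceil,\qquad g=\eps^{-3},\qquad W=\eps^{-12}.
\end{gather*}
Here $a_0\le10^{-4}$ is a positive absolute constant, chosen in Lemma \ref{lem:gauss}. In all lemmas, $K$ is sufficiently large and $n\ge e^{K/4}$. In particular, any fixed power of $K$ or of $e^{\sqrt K}$ is smaller than any fixed positive power of $1/\eps$.

\begin{result}[\cite{Spe,LRR}]\label{res:spencer}
If $r\le m$ and $A\in[-1,1]^{m\times r}$, there is $z\in\{\pm1\}^r$ with $\|Az\|_\infty\le C\sqrt{r\ln(2m/r)}$. Iterating \cite[Theorem 1]{LRR} finds such a vector deterministically in polynomial time.
\end{result}

\begin{result}[Talagrand; see {\cite[Theorem 2.1.13]{Tao}}]\label{res:tal}
If $f$ is a convex $L$-Lipschitz function of independent complex variables of modulus at most $1$, then $\Pr(|f-\E f|\ge\tau)\le Ce^{-c\tau^2/L^2}$.
\end{result}

By Bernstein's inequality, there are $O(n)$ forms $\re(e^{\sqrt{-1}\phi}S_x(t))$ whose maximum is at least $0.95\|x\|_*$ for every $x$. We call them the \emph{test forms}. For vectors supported on at most $b$ consecutive positions, $O(b)$ forms suffice. Hoeffding's inequality then gives the Salem--Zygmund bound: if $d$ is such a vector, $b\ge2$, and the signs are independent and uniform, then
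\begin{equation}\label{eq:SZ}
\Pr\big(\|(\pm d_i)_i\|_*\le C\|d\|_2\sqrt{(\ln b)/n}\,\big)\ge1-1/b.
\end{equation}

If $x$ is a uniform word, $z$ is supported in $\D$, $\|z\|_2\le1$ and $\tau\ge1$, then
\begin{equation}\label{eq:tail}
\Pr\Big(\Big|\sum_jz_j\hat x_j\Big|>\tau\Big)\le C\tau e^{-\tau^2}.
\end{equation}
Indeed, $\E\exp(\lambda\re\sum_jz_j\hat x_j)\le e^{\lambda^2/4}$. For $q\ge4$ this holds because the real part of a rotated uniform symbol has vanishing odd moments and positive even moments at most $1/2$. For $q=2$ it holds because $\|\re\hat z\|_2^2=\|z\|_2^2/2$. Chernoff's bound in $O(\tau)$ directions gives \eqref{eq:tail}. The bound persists if some $\hat x_j$ are replaced by independent standard complex Gaussians. Without the condition on the support, it holds with $e^{-\tau^2/2}$ in place of $e^{-\tau^2}$.

\section{Shifting PSK Words}\label{sec:shift}

We first show that random rounding has a small peak error with fairly large probability. The first lemma is a block version of the sign adjustment in \cite{Spe,SH}. The second randomizes the digit-by-digit rounding of \cite{LSV}.

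\begin{lemma}\label{lem:signs}
Let $b\ge2$ be an integer and let $d\in\CC^n$ satisfy $\|d\|_2^2\le\sigma^2n$ and $\|d\|_\infty^2\le\sigma^2b$. For independent uniform signs, $\|(\pm d_i)_i\|_*\le C\sigma\ln b$ with probability at least $e^{-Cn/b}$.
\end{lemma}
\begin{proof}
For $b\ge n$ use \eqref{eq:SZ}. Otherwise cut the positions greedily into $r\le3n/b$ intervals, each of length at most $b$ and with $\sum|d_i|^2\le2\sigma^2b$. By \eqref{eq:SZ}, with probability at least $2^{-r}$ all $r$ pieces have $*$-norm at most $C\sigma\sqrt{(b\ln b)/n}$. This event is invariant under negating whole pieces. By Result \ref{res:spencer}, applied to the test forms, each orbit in this event contains a vector of $*$-norm at most $C\sigma\ln b$. The probability is therefore at least $4^{-r}$.
\end{proof}

\begin{lemma}\label{lem:round}
Let $e^{-K/25}\le\sigma^2\le1$, and let $x\in\U^n$ have independent entries and mean $z$.
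\begin{enumerate}
\item If $\E\|x-z\|_2^2\le20\sigma^2n$, then $\Pr(\|x-z\|_*\le C\sigma K^2)\ge\exp(-Cne^{-2K})$.
\item Suppose that $\E\|x-z\|_2^2\le10\sigma^2n$ and that each entry takes each value with probability at least $\sigma^2/(2q)$. Then for $d\in V$ with $\|d\|_\infty\le\sigma^2/4$,
\[
\Pr(\|x-z-d\|_*\le C\sigma K^2)\ge\exp\big(-Cne^{-2K}-8\|d\|_2^2/\sigma^2\big).
\]
\end{enumerate}
\end{lemma}
\begin{proof}
1) Write $x_i=f_i(U_i)$, where the $U_i$ are independent and uniform on $[0,1)$, and the step function $f_i$ runs through the symbols in circular order. Its total variation is at most $2\pi$. Let $x^{(t)}$ be the conditional mean of $x$ given all binary digits of the $U_i$ after the $t$th. Then $x^{(0)}=x$. Since $x_i^{(t)}$ is a Riemann sum for $f_i$, we have $\|x^{(t)}-z\|_\infty\le2\pi2^{-t}$. Moreover
\[
x_i^{(t-1)}-x_i^{(t)}=\pm d_i^{(t)},
\]
where the sign is given by the $t$th digit and $d^{(t)}$ depends only on later digits. We have $\|d^{(t)}\|_\infty\le\min(1,6\pi2^{-t})$ and $\E\|d^{(t)}\|_2^2\le20\sigma^2n$.

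Put $b=\lceil e^{2K}\rceil$ and $\sigma_t=\min(7\sigma,6\pi2^{-t})$, and call $t$ heavy if $\|d^{(t)}\|_2^2>\sigma_t^2n$. Only $O(K)$ values of $t$ can be heavy. By Chernoff's bound, the probability that one of them is heavy is at most $CKe^{-c\sigma^2n}$.

Choose $t_0$ with $2\pi2^{-t_0}\sqrt n\le\sigma$, and expose the digits in the order $t_0,\dots,1$. By Lemma \ref{lem:signs} with block length $b2^t$, with probability at least $e^{-Cn/b}$ every $t\le t_0$ is heavy or satisfies $\|x^{(t-1)}-x^{(t)}\|_*\le C\sigma_t\ln(b2^t)$. These bounds sum to $O(\sigma K^2)$. Since $\sigma^2n\ge e^{K/5}$, we have $CKe^{-c\sigma^2n}\le e^{-Cn/b}/(2b)$, and the claim follows.

2) Let $P_i$ be the law of $x_i$, and put $P_i'(\zeta)=P_i(\zeta)+(2\kappa/q)\re(\bar\zeta d_i)$. This is a probability law with mean $z_i+d_i$ and $P_i'\le2P_i$, so part 1) applies to $P'=\prod_iP_i'$. Also $\sum_\zeta P_i'(\zeta)^2/P_i(\zeta)\le1+8|d_i|^2/\sigma^2$. By the Cauchy--Schwarz inequality, $P(A)\ge P'(A)^2\exp(-8\|d\|_2^2/\sigma^2)$ for every event $A$.
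\end{proof}

Part 2) applies only to shifts that are small in every coordinate. The next lemma gives this property, up to a negligible signal, for all shifts supported on a sparse random set of times. The decomposition is of Kashin type (cf.\ \cite{LV}), and the proof uses Maurey's sampling method as in \cite{RV}.

\begin{definition}
A vector $y\in V$ is \emph{spread} if $y=y'+y''$ with $y',y''\in V$, $\|y'\|_\infty\le e^{-K/20}$ and $\|\hat y''\|_\infty\le e^{-3K/4}$. A vector $\Psi\in[0,\infty)^n$ is \emph{thin} if $\|\Psi\|_1$ and $\|\Psi\|_2^2$ are at most $e^{-0.99K}n$, and every $y\in V$ with $|\hat y_j|\le\Psi_j$ for all $j$ is spread.
\end{definition}

\begin{lemma}\label{lem:thin}
Let $\Psi\in[0,\infty)^n$ be a function of independent variables of modulus at most $1$. Suppose that this function has convex coordinates and Euclidean Lipschitz constant at most $L=e^{K/100}$, and that $\E\Psi_j,\E\Psi_j^2\le e^{-0.995K}$ for all $j$. Then $\Psi$ is thin with probability at least $1-\eps$.
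\end{lemma}
\begin{proof}
By Markov's inequality, the two norm bounds fail with probability at most $2e^{-K/200}$. By the separation theorem it remains to prove that, for all $z\in\CC^n$,
\begin{equation}\label{eq:dual}
\sum_j\Psi_j|\hat z_j|\le e^{-K/20}\|z\|_1+e^{-3K/4}\|\hat z\|_1.
\end{equation}
(For $q=2$, take real parts in the resulting decomposition.) Scale $z$ so that the moduli of the real and imaginary parts of its entries sum to $1$. Then $\|z\|_1\ge1/\sqrt2$, and $z$ is a convex combination of the $4n$ vectors obtained by multiplying a standard basis vector by $\pm1$ or $\pm\sqrt{-1}$.

Put $\lambda_0=e^{0.9K}$, and let $\lambda$ run through the numbers $2^l\lambda_0\le\sqrt n$ with $l\ge0$. Let $z'$ be the average of $m=\lceil100n\lambda^{-2}\ln\lambda\rceil$ independent samples from this convex combination. Hoeffding's inequality gives $\Pr(|\hat z'_j-\hat z_j|>\lambda/(2n))\le4\lambda^{-6}$. So for some outcome, the set $F_\lambda$ of indices where this deviation occurs has size at most $4n\lambda^{-6}$. The set $A_\lambda=\{j:|\hat z'_j|>3\lambda/(2n)\}$ satisfies
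\[
\{j:|\hat z_j|>2\lambda/n\}\subseteq A_\lambda\cup F_\lambda,\qquad A_\lambda\subseteq\{j:|\hat z_j|>\lambda/n\}\cup F_\lambda.
\]
As $z$ varies, there are at most $\binom{4n+m}m\le\exp(Cn\lambda^{-2}\ln^2\lambda)$ possibilities for $A_\lambda$.

The function $\sum_{j\in A}\Psi_j$ is convex and $L\sqrt{|A|}$-Lipschitz. Put $\tau=e^{-0.8K}$. By Result \ref{res:tal} and a union bound, with probability $1-O(1/\lambda_0)$ every possible $A=A_\lambda$, for every $\lambda$, satisfies
\[
\sum_{j\in A}\Psi_j\le e^{-0.995K}|A|+CL\sqrt{|A|n}\,\frac{\ln\lambda}\lambda\le\tau|A|+\frac{CL^2n\ln^2\lambda}{\tau\lambda^2}.
\]
Also $\sum_{j\in F_\lambda}\Psi_j\le\|\Psi\|_2|F_\lambda|^{1/2}\le2n\lambda^{-3}$. Since $|\hat z_j|\le n^{-1/2}$, we have
\[
|\hat z_j|\le\frac{2\lambda_0}n+\sum_\lambda\frac{2\lambda}n\one\{|\hat z_j|>2\lambda/n\},\qquad
\sum_\lambda\frac{2\lambda}n\one\{|\hat z_j|>\lambda/n\}\le4|\hat z_j|.
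\]
Together these bounds give
\[
\sum_j\Psi_j|\hat z_j|\le\frac{2\lambda_0\|\Psi\|_1}n+4\tau\|\hat z\|_1+\frac C{\lambda_0^2}+\frac{CL^2\ln^2\lambda_0}{\tau\lambda_0}\le e^{-0.07K}+4\tau\|\hat z\|_1,
\]
which implies \eqref{eq:dual}.
\end{proof}

For $y\in V$ put $w_y(x)=\exp(\kappa\|x\|_2^2-\kappa\|x+y\|_2^2)$. This is the factor by which a Gaussian density changes under the shift $y$. Call a word $x'$ a \emph{$y$-neighbour} of the word $x$ if $\|\hat x'-\rho(\hat x+\hat y)\|_\infty\le s$.

\begin{lemma}\label{lem:shift}
Let $y$ be spread and $\|y\|_2^2\le e^{-0.99K}n$. Then every word has a $y$-neighbour, and for every $f:\U^n\to[0,\infty)$,
\[
\sum_{x'\in\U^n}f(x')\ge\exp(-ne^{-1.02K})\sum_{x\in\U^n}w_y(x)\min\{f(x'):x'\text{ a $y$-neighbour of }x\}.
\]
\end{lemma}
\begin{proof}
Write $y=y'+y''$ as in the definition. Obtain $z$ from $y$ by setting to zero all entries of modulus greater than $2e^{-K/20}$. At these entries $|y_i|\le2|y''_i|$, so
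\[
\|y-z\|_2^2\le4e^{-3K/2}n,\qquad\|y-z\|_1\le2e^{-1.45K}n.
\]
As $z$ and $y-z$ have disjoint supports, $w_y(x)\le w_z(x)\exp(4e^{-1.45K}n)$.

Put $\alpha_i(\zeta)=2\kappa\re(\bar\zeta z_i)$ and $r_i=\alpha_i-\alpha_i^2/2+\kappa|z_i|^2$. For uniform $\zeta\in\U$ we have $\E\alpha_i=0$ and $\E\alpha_i^2=2\kappa|z_i|^2$. Hence $\E r_i=0$ and, since $\U=-\U$, also $\E[\zeta r_i(\zeta)]=z_i$. Let $Q(x'|x)$ be the memoryless channel with
\[
Q_i(\zeta'|\zeta)=\rho\one\{\zeta'=\zeta\}+\frac{1-\rho+\rho\,r_i(\zeta')}q.
\]
Its output has mean $\rho(x+z)$. Lemma \ref{lem:round}, part 2), applies with $\sigma^2=1-\rho$ and $d=\rho(y'-z)$, and $\|d\|_2^2\le9e^{-3K/2}n$. Since $C\sigma K^2+e^{-3K/4}\le s$, the output is a $y$-neighbour of $x$ with probability at least $\exp(-ne^{-1.4K})$.

The $i$th factor of $w_z(x)$ is $\exp(-\alpha_i(x_i)-\kappa|z_i|^2)$. Expanding to second order gives, for every $\zeta'$,
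\[
\sum_\zeta Q_i(\zeta'|\zeta)e^{-\alpha_i(\zeta)}=\rho e^{-\alpha_i(\zeta')}+\big(1-\rho+\rho r_i(\zeta')\big)\E e^{-\alpha_i}=1+\kappa|z_i|^2+O(|z_i|^3).
\]
Therefore $\sum_xw_z(x)Q(x'|x)\le\exp(C\sum_i|z_i|^3)\le\exp(Cne^{-1.04K})$. Multiply by $f(x')$, sum over $x'$, and keep only the $y$-neighbours of each $x$.
\end{proof}

\section{Counting Words with Low PMEPR}\label{sec:count}

We now make the peaks depend locally on the samples $\hat x_j$. Fix an integer $\ell$ with $\eps n/2\le\ell\le2\eps n$, and put
\[
h_i=\min\Big(1,\frac{i+1}\ell,\frac{n-i}\ell\Big),\qquad Tx=(h_ix_i)_i,\qquad k(t)=\frac1n\sum_{i=0}^{n-1}h_ie^{2\pi\sqrt{-1}\,it/n}.
\]
For $\xi\in\CC^n$ let $X_\xi(t)=\sum_j\xi_jk(t-j)$, so that $X_{\hat x}=S_{Tx}$. Parseval's identity and summation by parts give
\begin{equation}\label{eq:kernel}
\sum_j|k(t-j)|^2\le1,\qquad|k(t)|+|k'(t)|\le C\min\Big(1,\frac1{|t|},\frac1{\eps|t|^2}\Big),\qquad\sum_j|k(t-j)|\le CK.
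\end{equation}
For $t\in\eps\Z$ let $L_t(\xi)=\sum_{|j-t|\le g}\xi_jk(t-j)$. By \eqref{eq:kernel} there are weights $\omega_j(t)\ge0$ with
\begin{equation}\label{eq:local}
\sup_{|t'-t|\le\eps}|X_\xi(t')-L_t(\xi)|\le\sum_j\omega_j(t)|\xi_j|,\qquad\sum_j\omega_j(t)\le CK\eps.
\end{equation}

Partition $\D$ into intervals $J$, called \emph{windows}, with $W\le|J|\le2W$. Put $I_J=[\min J+g,\max J-g]$ and
\[
M_J(\xi)=\max\{|L_t(\xi)|:t\in I_J\cap\eps\Z\}.
\]
This depends only on the restriction $\xi_J$. Let $\gamma(z)=\pi^{-|J|}e^{-\|z\|_2^2}$ be the standard Gaussian density on $\CC^J$; we write $\gamma$ also for the corresponding measure.

Given a set $B$ of windows and $\eta=(\eta_J)_{J\in B}$, let $y(B,\eta)$ be the vector $y\in V$ with $\hat y_J=\eta_J$ for $J\in B$ and with all other samples zero. For $q=2$ it is understood, here and below, that every change on $J$ is mirrored on $-J$. In both cases
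\begin{equation}\label{eq:weight}
w_{y(B,\eta)}(x)=\prod_{J\in B}\frac{\gamma(\hat x_J+\eta_J)}{\gamma(\hat x_J)}.
\end{equation}
We shall also use that
\begin{equation}\label{eq:stable}
\|z\|_\infty\le K,\ \|z'-z\|_\infty\le2s\quad\Longrightarrow\quad\gamma(z')\ge e^{-5sK|J|}\gamma(z),\quad|M_J(z')-M_J(z)|<\eps.
\end{equation}

The next lemma is Rice's level-crossing estimate \cite{Rice}, with the uniformity that we need.

\begin{lemma}\label{lem:gauss}
If $a_0$ is small enough and $|v-u|\le\eps^{1/4}$, then $\gamma\{M_J>v\}=(1+O(\eps^{1/5}))|J|p$. The same holds for $\gamma\{z:M_J(z)>v,\ \|z\|_\infty\le K\}$.
\end{lemma}
\begin{proof}
The second claim follows from the first, as $\gamma\{\|z\|_\infty>K\}\le2We^{-K^2}$. Let $Z\in\CC^n$ be standard Gaussian. By Jensen's inequality, a weighted average of the $|Z_j|$ exceeds $K$ with probability at most $2e^{-K^2/2}$. So by \eqref{eq:local}, outside an event of probability $e^{-2K}$, the numbers $M_J(Z)$ and $\max_{I_J}|X_Z|$ differ by $O(K^2\eps)$.

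Centre the spectrum of $X_Z$ and divide by its standard deviation, which is $1+O(\eps)$. This gives a stationary circular Gaussian process $Y$ with frequencies in $[-\pi,\pi]$ and real covariance $r$. We have $r(t)=\sin(\pi t)/(\pi t)+O(\eps)$ for $|t|\le2W$, and $\lambda:=-r''(0)=\pi^2/3+O(\eps)$. With Taylor's formula near $0$, this gives $|r(t)|\le1-c\min(t^2,1)$ for $|t|\le2W$.

Write $I_J=[t_0,t_1]$ and $Y^*(t)=\max_{[t_0,t]}|Y|$. Let $\chi$ be the function that rises linearly from $0$ at $v_0$ to $1$ at $v_0+\eps$ and is constant elsewhere, where $|v_0-u|\le2\eps^{1/4}$. Differentiating the Lipschitz function $\chi(Y^*(t))$ gives
\begin{equation}\label{eq:rice}
\E\chi(Y^*(t_1))=\E\chi(|Y(t_0)|)+\int_{t_0}^{t_1}\E\big[\chi'(|Y(t)|)\,(|Y|'(t))_+\one\{|Y(t)|=Y^*(t)\}\big]\,dt.
\end{equation}
The first term is $O(e^{-K})$. The variable $|Y(t)|$ has density $2\tau e^{-\tau^2}$, and $|Y|'(t)$ is an independent real Gaussian of variance $\lambda/2$. Without the indicator, the integrand would therefore be
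\[
\sqrt{\frac\lambda{4\pi}}\cdot\frac1\eps\int_{v_0}^{v_0+\eps}2\tau e^{-\tau^2}d\tau=(1+O(\eps^{1/5}))p.
\]

We show that the indicator removes only a fraction $O(We^{-cK})$. By stationarity, move the time in question to $0$. Write
\[
Y(t)=r(t)Y(0)+\beta(t)Y'(0)+R(t),\qquad\beta=-r'/\lambda.
\]
The process $R$ is independent of $(Y(0),Y'(0))$ and has $R(0)=R'(0)=0$. It and its first three derivatives have bounded variances. Let $\theta$ be a small absolute constant. Apply $\sup|f|\le\int(|f|+|f'|)$ to $R$ and $R''$ on unit intervals. With probability $1-O(We^{-c\theta^2K})$ we obtain $|R(t)|\le\theta u\min(t^2,1)$ on $[-2W,0]$. The event $|Y'(0)|>\theta u$ contributes a fraction $O(e^{-c\theta^2K})$ of the integrand, so we may discard it too.

Where the integrand is nonzero, $\re(\overline{Y(0)}Y'(0))\ge0$. For negative $t$ in a fixed neighbourhood of $0$ we have $2t\le\beta(t)\le0$ and $r(t)\ge1/2$, and hence $|r(t)Y(0)+\beta(t)Y'(0)|\le r(t)|Y(0)|+C\theta^2ut^2$. For other $t$ we use $|\beta|\le C$. Thus on $[-2W,0]$,
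\[
|Y(t)|\le|Y(0)|-\big(c|Y(0)|-C\theta u\big)\min(t^2,1)\le|Y(0)|,
\]
and the indicator equals $1$. Choose $a_0$ so that the discarded fraction is at most $\eps$. Then \eqref{eq:rice} equals $(1+O(\eps^{1/5}))|J|p$. Bounding a step function above and below by two such functions $\chi$ completes the proof.
\end{proof}

We can now prove the main result.

\begin{theorem}\label{thm:main}
There are absolute constants $c_0>0$ and $K_0$ such that, for all even $q$, all $n\ge1$ and all $K\ge K_0$,
\[
\Big|\ln\frac{N_q(n,K)}{q^n}+\Lambda\Big|\le e^{-c_0K}(\Lambda+1),\qquad\text{where }\Lambda=\kappa n\sqrt{\pi K/3}\;e^{-K}.
\]
\end{theorem}
\begin{proof}
If $n<e^{K/4}$, then $\Lambda\le e^{-K/2}$. Hoeffding's inequality for the test forms gives $1-N_q(n,K)/q^n\le Cne^{-0.45K}\le Ce^{-K/5}$, and the claim follows. For larger lengths we prove both bounds with error $O(\eps^{1/5}(\Lambda+1))$. Note that $ne^{-1.005K}\le\eps\Lambda$. Also, if $p_J=(1+O(\eps^{1/5}))|J|p$ for every window, then
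\begin{equation}\label{eq:prod}
\sum_J\ln(1+p_J)=(1+O(\eps^{1/5}))\Lambda.
\end{equation}

\emph{Upper bound.} Denote the given length by $n_0$, and put $\ell=\lceil\eps n_0\rceil$ and $n=n_0+2\ell$. This changes $\Lambda$ by a factor $1+O(\eps)$. Put $v=u+\eps^{1/3}$ and
\[
\mathcal G=\{x\in\U^n:\|\hat x\|_\infty\le K\text{ and }M_J(\hat x)\le v\text{ for all }J\}.
\]
Take a word of length $n_0$ with PMEPR at most $K$, and add $\ell$ uniform symbols at each end. The mean $z$ of the resulting word $x$ satisfies $Tz=z$ and $\|z\|_*\le u$. By Lemma \ref{lem:round}, $\|x-z\|_*\le C\sqrt\eps K^2$ with probability at least $\exp(-Cne^{-2K})$. In that case $x\in\mathcal G$, by \eqref{eq:kernel} and \eqref{eq:local}. Hence
\begin{equation}\label{eq:pad}
N_q(n_0,K)/q^{n_0}\le\exp(Cne^{-2K})\,|\mathcal G|/q^n.
\end{equation}

We now insert peaks into the words of $\mathcal G$. Let
\[
\mathcal E_J=\{z\in\CC^J:\|z\|_\infty\le K,\ M_J(z)>v+2\eps\},\qquad p_J=\gamma(\mathcal E_J).
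\]
Call a set $B$ of windows regular if the vector that equals $2K$ on the windows in $B$ (and their mirror images), and $0$ elsewhere, is thin. Include each $J$ in $B$ independently with probability $p_J/(1+p_J)$. Lemma \ref{lem:thin} applies to this random vector and gives
\begin{equation}\label{eq:regular}
\sum_{B\text{ regular}}\ \prod_{J\in B}p_J\ge(1-\eps)\prod_J(1+p_J).
\end{equation}

For a word $x'$ let $B'(x')=\{J:M_J(\hat x')>v+\eps\}$. Fix a regular $B$ and $\eta$ with $\|\eta\|_\infty\le2K$. Apply Lemma \ref{lem:shift} to $y=y(B,\eta)$ and
\[
f(x')=\one\{B'(x')=B\}\prod_{J\in B}\gamma(\hat x'_J-\eta_J).
\]
Suppose that $x\in\mathcal G$ and that $\hat x_J+\eta_J\in\mathcal E_J$ for all $J\in B$. Every $y$-neighbour $x'$ of $x$ has $\|\hat x'-\hat x-\hat y\|_\infty\le2s$, so $B'(x')=B$ by \eqref{eq:stable}. Since $\sum_{J\in B}|J|\le e^{-0.99K}n$, equations \eqref{eq:weight} and \eqref{eq:stable} give
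\[
w_y(x)f(x')\ge\exp(-ne^{-1.005K})\prod_{J\in B}\gamma(\hat x_J+\eta_J).
\]
Integrating the inequality of Lemma \ref{lem:shift} over $\eta$ yields
\[
\#\{x':B'(x')=B\}\ge\exp(-2ne^{-1.005K})\,|\mathcal G|\prod_{J\in B}p_J.
\]
Summed over regular $B$, the left-hand side is at most $q^n$. The upper bound now follows from \eqref{eq:pad}, \eqref{eq:regular}, Lemma \ref{lem:gauss} and \eqref{eq:prod}.

\emph{Lower bound.} Now let $n$ be the given length, $\ell=\lceil\eps n\rceil$ and $v=u-\eps^{1/3}$. Let $\mathcal H$ be the set of words $x'$ for which some $d\in V$ satisfies
\begin{equation}\label{eq:H}
\|d\|_\infty\le e^{-K/20},\qquad\|d\|_2^2\le2\eps^2e^{-K}n,\qquad\|T(x'+d)\|_*\le v+\sqrt\eps.
\end{equation}
Steps 1--3 show that $\mathcal H$ is large, and Step 4 passes from $\mathcal H$ to words of low PMEPR.

\emph{Step 1: deleting most peaks.} We perform one round of resampling, in the spirit of \cite{MT}. Let $x$ be uniform, $\xi=\hat x$, and
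\[
B(x)=\{J:\|\xi_J\|_\infty\le K,\ M_J(\xi)>v\}.
\]
Independently for each window, let $Z_J$ have law $\gamma$ conditioned on $\|Z_J\|_\infty\le K$ and $M_J(Z_J)\le v$. By Lemma \ref{lem:gauss}, its density is at most $\exp(e^{-K/2})\gamma$. Obtain $\tilde\xi$ from $\xi$ by replacing $\xi_J$ with $Z_J$ for all $J\in B(x)$.

The peaks that survive are recorded in
\[
F=\{j:|\tilde\xi_j|>K,\text{ or }|L_t(\tilde\xi)|>v\text{ for some }t\in\eps\Z\text{ with }|t-j|\le1\}.
\]
We damp them by setting
\[
\mu(t)=\min\big(1,(\dist(t,F)-2g)_+/g\big),\qquad\xi^\circ_j=\mu(j)\tilde\xi_j.
\]
Then $\|\xi^\circ\|_\infty\le K$. Let $t\in\eps\Z$. If $\dist(t,F)\le g$, then $L_t(\xi^\circ)=0$. Otherwise $|L_t(\tilde\xi)|\le v$, and \eqref{eq:kernel} gives
\[
|L_t(\xi^\circ)-\mu(t)L_t(\tilde\xi)|\le\frac Kg\sum_{|j-t|\le g}|k(t-j)|\,|t-j|\le CK^2\eps^2.
\]
With \eqref{eq:local} we conclude that
\begin{equation}\label{eq:clean}
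\sup_t|X_{\xi^\circ}(t)|\le v+CK^2\eps.
\end{equation}
Moreover,
\begin{equation}\label{eq:diff}
|\xi^\circ_j-\tilde\xi_j|\le(|\xi_j|-K)_++K\one\{\dist(j,F)\le3g\}.
\end{equation}

\emph{Step 2: the changes are usually small and spread.} Let $\phi_j$ be the maximum of $|\xi_j|$ and of the $|L_t(\xi)|$ with $t\in\eps\Z$, $|t-j|\le1$. Call $j$ exceptional if $q=2$ and $j$ is within $g+2$ of $0$ or $n/2$. Put $\psi_j=0$ for exceptional $j$ and $\psi_j=(\phi_j-u+2)_+$ otherwise, and let
\[
\Psi_j=2K\sum_{|i-j|\le3W}\psi_i.
\]
Call the outcome a \emph{success} if
\begin{enumerate}
\item[(a)] $\Psi$ is thin;
\item[(b)] for $q=2$, we have $\phi_j\le u-2$ for all $j$ within $3W$ of $0$ or $n/2$;
\item[(c)] $\|\xi^\circ-\tilde\xi\|_2^2\le\eps^2e^{-K}n$.
\end{enumerate}
We claim that success has probability at least $1-3\eps$.

Each $\psi_j$ is a convex $1$-Lipschitz function of the samples within $g+1$ of $j$. Thus $\Psi$ has convex coordinates and Lipschitz constant $O(KW\sqrt g)$. By \eqref{eq:tail}, $\E\psi_j$ and $\E\psi_j^2$ are at most $\eps^{-2}e^{-K}$. So Lemma \ref{lem:thin} shows that (a) fails with probability at most $\eps$. By the weaker form of \eqref{eq:tail}, the same is true of (b).

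Every window in $B(x)$ contains an index $i$ with $\phi_i>v$. Under (b), therefore, no sample within $g+1$ of an exceptional index is changed, and $F$ contains no exceptional index. Now let $j\in\D$ be non-exceptional; the indices in $-\D$ follow by symmetry.

If $j$ is at distance at least $g+1$ from both ends of its window $J$, then $j\in F$ forces $\|\xi_J\|_\infty>K$. This has probability at most $e^{-2K}$. There are $O(gn/W)$ other indices $j$. For these, each relevant $L_t(\tilde\xi)$ involves at most two windows. It thus equals one of four linear forms, obtained by using $\xi$ or $Z$ on each of them. Dropping the conditioning on $Z$ costs a factor at most $2$, so \eqref{eq:tail} gives $\Pr(j\in F)\le\eps^{-2}e^{-K}$. By \eqref{eq:diff},
\[
\E\big[\|\xi^\circ-\tilde\xi\|_2^2\,\one_{\rm(b)}\big]\le CK^2g^2W^{-1}\eps^{-2}e^{-K}n=CK^2\eps^4e^{-K}n.
\]
Markov's inequality now proves the claim.

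On success we also have, for all $j$,
\begin{equation}\label{eq:dom}
|\tilde\xi_j-\xi_j|\le\Psi_j,\qquad|\xi^\circ_j-\tilde\xi_j|\le\Psi_j.
\end{equation}
To see this, note that by (b) the formula $\psi_i=(\phi_i-u+2)_+$ holds for all $i$, so $\psi_i\ge1$ whenever $\phi_i>v$. Hence $\Psi_j\ge2K$ on every resampled window, which gives the first bound. If $j'\in F$, then either $\phi_{j'}>v$ or a resampled window lies within $g+1$ of $j'$. So $\sum_{|i-j|\le3W}\psi_i\ge1$ whenever $\dist(j,F)\le3g$. Since $(|\xi_j|-K)_+\le\psi_j$, the second bound follows from \eqref{eq:diff}.

\emph{Step 3: counting $\mathcal H$.} Consider a success, and put $B=B(x)$, $\eta_J=Z_J-\xi_J$ and $y=y(B,\eta)$. By (a) and \eqref{eq:dom}, $y$ satisfies the hypotheses of Lemma \ref{lem:shift}, and $\sum_{J\in B}|J|\le e^{-0.99K}n$.

The vector with samples $\rho(\xi^\circ-\tilde\xi)$ is also spread; write it as $d+d''$ accordingly. Every $y$-neighbour $x'$ of $x$ satisfies $\|\hat x'+\hat d-\rho\xi^\circ\|_\infty\le2s$. By (c), \eqref{eq:kernel} and \eqref{eq:clean}, the conditions \eqref{eq:H} hold, so $x'\in\mathcal H$. In addition, $\|\hat x'_J-\eta_J-\xi_J\|_\infty\le2s$ for $J\in B$.

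Put $\gamma_J^+=\gamma\cdot\one\{M_J>v-\eps\}$ and $p_J=\int\gamma_J^+$, and define
\[
f_{B,\eta}(x')=\one\{x'\in\mathcal H\}\prod_{J\in B}\gamma_J^+(\hat x'_J-\eta_J).
\]
For a success and every $y$-neighbour $x'$, equations \eqref{eq:weight} and \eqref{eq:stable} give
\[
w_y(x)f_{B,\eta}(x')\ge\exp(-ne^{-1.005K})\prod_{J\in B}\gamma(Z_J).
\]
Apply Lemma \ref{lem:shift} to each pair $(B,\eta)$ that arises from a success. Then integrate over $\eta$ and sum over $B$. The left-hand sides total at most $|\mathcal H|\prod_J(1+p_J)$. On the right, success depends only on $x$ and $(Z_J)_{J\in B(x)}$, and $\prod_{J\in B}\gamma(Z_J)$ is at least $\exp(-ne^{-1.4K})$ times the joint density of these $Z_J$. Therefore
\begin{equation}\label{eq:Hcount}
|\mathcal H|\prod_J(1+p_J)\ge\exp(-3ne^{-1.005K})\,(1-3\eps)\,q^n.
\end{equation}

\emph{Step 4: removing the taper.} Send $x'\in\mathcal H$ through the memoryless channel that keeps the $i$th symbol with probability $(1-\eps)h_i$ and otherwise replaces it by a uniform symbol. The output has mean $(1-\eps)Tx'$ and total variance at most $10\eps n$. Apply Lemma \ref{lem:round}, part 2), with $\sigma^2=\eps$ and the shift $(1-\eps)Td$, where $d$ is as in \eqref{eq:H}. With probability at least $\exp(-C\eps e^{-K}n)$, the output has $*$-norm at most $v+C\sqrt\eps K^2\le u$. The channel is doubly stochastic, so
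\[
N_q(n,K)\ge\exp(-C\eps e^{-K}n)\,|\mathcal H|.
\]
Together with \eqref{eq:Hcount}, Lemma \ref{lem:gauss} and \eqref{eq:prod}, this is the lower bound.
\end{proof}

Keeping $K$ fixed gives the optimal rate. Letting $K$ grow with $n$ gives the limit law for uncoded transmission.

\begin{corollary}\label{cor:rate}
For fixed $K\ge K_0$, the lower and upper limits of $n^{-1}\log_qN_q(n,K)$ as $n\to\infty$ are both of the form
\[
1-\frac\kappa{\ln q}\sqrt{\frac{\pi K}3}\,e^{-K}\big(1+O(e^{-c_0K})\big).
\]
For fixed real $t$, the probability that a uniform word has PMEPR at most $\ln n+\frac12\ln\ln n+t$ tends to $\exp(-\kappa\sqrt{\pi/3}\,e^{-t})$.
\end{corollary}

\section{Error-Correcting Codes with Low PMEPR}\label{sec:codes}

We give two classes of codes. The first has optimal redundancy for large $K$. The second covers every $K>1$ and can be encoded and decoded efficiently.

\emph{Class A Codes:} These are subcodes of a translate of an arbitrary code. Translates were used for PMEPR reduction in \cite{JW}, and the proof below is the Bassalygo--Elias averaging argument.

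\begin{theorem}\label{thm:A}
Let $K\ge K_0$ and $\mathcal C\subseteq\U^n$. There is $z\in\U^n$ such that the code $\{(z_ix_i)_i:x\in\mathcal C\}$ has a subcode with PMEPR at most $K$ and size at least
\[
|\mathcal C|\exp\big(-\Lambda-e^{-c_0K}(\Lambda+1)\big).
\]
Its minimum Hamming, Lee and Euclidean distances are at least those of $\mathcal C$.
\end{theorem}
\begin{proof}
For uniform $z$, the expected number of words of the translate with PMEPR at most $K$ is $|\mathcal C|N_q(n,K)/q^n$. Apply Theorem \ref{thm:main}. Translation preserves all three distances.
\end{proof}

By the upper bound in Theorem \ref{thm:main}, the term $\Lambda$ cannot be reduced by a constant factor, as the case $\mathcal C=\U^n$ shows.

\emph{Class B Codes:} These store the data in a small part of one fixed word of low PMEPR.

\begin{theorem}\label{thm:B}
For $K>K_1\ge1$ there is $\alpha>0$ with the following property. Let $n$ be large, let $r=\lfloor\alpha n\rfloor$, and let $x\in\U^n$ have PMEPR at most $K_1$. Then there are maps $\mathrm{enc}:\U^r\to\U^n$ and $\mathrm{dec}:\U^n\to\U^r$ such that
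\begin{enumerate}
\item every value of $\mathrm{enc}$ has PMEPR at most $K$;
\item $\mathrm{dec}\circ\mathrm{enc}$ is the identity, and $\mathrm{dec}$ does not increase Hamming distances;
\item given $x$, both maps are computable in deterministic polynomial time.
\end{enumerate}
\end{theorem}
\begin{proof}
Let $A_0$ be the set of pairs of positions $\{2j,2j+1\}$. For $A\subseteq A_0$, let $x_A$ be the restriction of $x$ to the pairs in $A$, with zeros elsewhere. Given $A_i$, apply Result \ref{res:spencer} with one column for each pair in $A_i$. The rows are the test forms evaluated on these pairs and scaled by $\sqrt n/2$, together with an all-one row. Let $A_{i+1}$ consist of the pairs that receive the sign $+$. For fixed $i$ and large $n$, induction gives
\[
|A_i|=2^{-i-1}n+O(\sqrt n),\qquad\|x_{A_{i+1}}-\tfrac12x_{A_i}\|_*\le C\sqrt{(i+1)2^{-i}}.
\]
Hence $\|x_{A_t}\|_*\le2^{-t}\sqrt{K_1}+C\sqrt{t2^{-t}}$ for fixed $t\ge1$. Put $\alpha=2^{-t-2}$.

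To encode $z\in\U^r$, replace the $j$th pair in $A_t$ by $\pm(1,z_j)$, where $z_j=1$ for $j>r$. Choose the signs by Result \ref{res:spencer}, so that the inserted vector has $*$-norm at most $C\sqrt{t2^{-t}}$. The codeword then has $*$-norm at most $(1+2^{-t})\sqrt{K_1}+C\sqrt{t2^{-t}}$, which is less than $\sqrt K$ for large $t$.

To decode, output the ratio of the two symbols in each of the first $r$ pairs of $A_t$. The signs cancel, and each symbol error affects at most one ratio.
\end{proof}

For the starting word we can use the following recent result.

\begin{result}[\cite{OAI}]\label{res:flat}
For every $\delta>0$ and all sufficiently large $n$, there is $x\in\{\pm1\}^n$ with $\|x\|_*\le1+\delta$.
\end{result}

\begin{corollary}\label{cor:good}
Let $q$ be even. Codes over $\U$ with PMEPR at most $K$, and with rate and relative Hamming distance bounded away from zero, exist for all large $n$ if and only if $K>1$. For $K>2$ and $n=2^m$, such codes can be constructed, encoded, and decoded from a constant fraction of errors in deterministic polynomial time. For $1<K\le2$ the same is true for all large $n$, once a single word of length $n$ with PMEPR at most $(1+K)/2$ is supplied.
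\end{corollary}
\begin{proof}
For $n\ge2$ the function $|S_x|^2$ has mean $1$ and is not constant, since $x_{n-1}\bar x_0\ne0$. So $K>1$ is necessary.

Conversely, restrict the map $\mathrm{enc}$ to a binary code of length $r$ and positive rate that is encodable, and decodable from a constant fraction of errors, in polynomial time \cite{Spi}. By property 2), the image has at least the same minimum distance, and $\mathrm{dec}$ followed by the binary decoder corrects the same number of errors. For $x$ take a binary Golay sequence \cite{DJ} if $K>2$ and $n=2^m$. In general, take a word from Result \ref{res:flat}.
\end{proof}

\emph{Remarks:} We compare these codes with earlier ones.
\begin{enumerate}
\item Put $K=2^{k+1}$. The Class III codes of \cite{SF} have PMEPR at most $K$, guaranteed relative Hamming distance $1/(2K)$, and rate tending to $0$. For $K\ge K_0$, Theorem \ref{thm:A} and the Gilbert--Varshamov bound give the same PMEPR and distance with asymptotic rate at least $1-H_q(1/(2K))-O(\sqrt Ke^{-K})$, where $H_q$ is the $q$-ary entropy function. For every $k\ge0$, Corollary \ref{cor:good} gives positive rate and positive relative distance.
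\item The rate loss in Theorem \ref{thm:A} is asymptotic to $\kappa\sqrt{\pi K/3}\,e^{-K}/\ln q$, compared with the bound $\log_q2$ in \cite{SH}.
\item Result \ref{res:flat} is used only for Corollary \ref{cor:good}. It is an existence statement, which is why the starting word must be supplied when $K\le2$. Rounding by Spencer's theorem also appears in \cite{OAI}.
\end{enumerate}

\section{Conclusion}\label{sec:concl}

The redundancy needed for PMEPR at most $K$ is $\kappa\sqrt{\pi K/3}\,e^{-K}$ nats per subcarrier, up to a relative error that is exponentially small in $K$. This redundancy suffices for every error-correcting code, and asymptotically good codes exist exactly when $K>1$. We have not optimized the constants, and the value of $K_0$ given by the proof is far above the practical range. Two problems remain open: to find the exact optimal rate for a given $K$, in particular for $K$ close to $1$, and to attain the rate of Corollary \ref{cor:rate} with a polynomial-time encoder.

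\end{document}
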